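\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{Lemma}[Defn]{Lemma}
\newtheorem{prop}[Defn]{Proposition}
\newtheorem{theorem}[Defn]{Theorem}
\newtheorem{Corollary}[Defn]{Corollary}
\newtheorem{main}{Theorem}

\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cre}{\mathrm{cr}}
\newcommand{\bD}{\bar{\Delta}}
\newcommand{\Mod}{\mbox{-}\mathsf{Mod}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\Lie}{\mathfrak{Lie}}
\newcommand{\Wo}{\mathbf{W}^{\mathsf{o}}}
\newcommand{\Fo}{\mathbf{F}^{\mathsf{o}}}
\newcommand{\No}{\mathbf{N}_c^{\mathsf{o}}}

\title{The PROP of a Lawvere theory and polynomial degree: a short proof}
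\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a Lawvere theory $\C$ with a zero object, Kim attaches a linear PROP $\Phi_\C$ and an adjunction between $\Phi_\C$-modules and $\C$-modules.
His main theorem states that, under a structural condition on $\C$, the adjunction matches polynomial $\C$-modules with truncated $\Phi_\C$-modules.
In this paper, we deduce the theorem from a Leibniz rule and the pigeonhole principle.
The proof is self-contained and shows that the structural condition can be dropped.
We also give short derivations of the accompanying results on free monoids, free groups, free nilpotent groups and free modules, including the equivalence with analytic functors in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative ring $\kk$ with unit, and call a functor from a category $\C$ to $\kk$-modules a $\C$-module.
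For several categories $\C$, the polynomial $\C$-modules of Eilenberg and Mac Lane \cite{EML} are governed by a smaller linear category.
Wreath products play this role for categories of projective modules, by work of Macdonald \cite{Mac} and Pirashvili \cite{Pir}.
For the opposite of the category of finitely generated free groups, in characteristic zero, Powell \cite{Pow} showed that it is played by the PROP of the Lie operad.

Kim \cite{Kim} found one construction behind these examples.
It applies to every Lawvere theory $\C$ with a zero object, and produces a $\kk$-linear PROP $\Phi_\C$ and an adjunction between $\Phi_\C$-modules and $\C$-modules.
He proves that this adjunction respects polynomial degree under a condition called (ZM*).
The condition requires the object $1$ to be a monoid in $\C$, and each monoid $\C(n,1)$ to be generated by operations depending on a single variable.

The aim of this paper is to give a direct proof of that result, in which no monoid structure appears.

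\subsection{Statement of the results}

Let $\C$ be a Lawvere theory with a zero object.
The reduced diagonals generate a left ideal $I$ of the linearization $\kk\C$, the \emph{primitivity ideal}, and $\Phi_\C$ is the quotient by $I$ of the idealizer of $I$.
The definitions are recalled in Section \ref{sec:prop}.
The following two statements are Theorems 1 and 2 of \cite{Kim}, with the hypothesis (ZM*) removed.

\begin{main}[see Proposition \ref{prop:prop} and Theorem \ref{thm:degree}] \label{main:1}
For every Lawvere theory $\C$ with a zero object, the product of $\C$ makes $\Phi_\C$ a $\kk$-linear PROP, naturally in $\C$.
Moreover, $\Phi_\C(n,m)=0$ whenever $n<m$.
\end{main}

A $\Phi_\C$-module $N$ is \emph{$d$-truncated} if $N(n)=0$ for all $n>d$.

\begin{main}[see Proposition \ref{prop:adj} and Theorem \ref{thm:degree}] \label{main:2}
For every Lawvere theory $\C$ with a zero object, the bimodule $\kk\C/I$ defines an adjunction
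\[
\LL : \Phi_\C\Mod \rightleftarrows \C\Mod : \RR .
\]
For each $d\in\mathbb{N}$, the functor $\LL$ takes $d$-truncated modules to modules of polynomial degree at most $d$, and $\RR$ takes modules of polynomial degree at most $d$ to $d$-truncated modules.
If $M$ has degree at most $d$, then $\RR M(d)=\cre_dM(1,\dots,1)$.
\end{main}

The idea of the proof is as follows.
Modulo $I$, a variable that is used in several places can be replaced by a sum of terms, each of which uses it in only one place.
So a morphism from $n$ to a product of $n+1$ objects is congruent to a sum of morphisms in which each of the $n$ variables feeds only one factor.
In every such term, some factor receives no variable, and therefore the term has zero cross-effect.

The same rule shortens the calculation of examples.
Let $\Psi_\C$ be the species $n\mapsto(\kk\C/I)(n,1)$, and let $\Op_\C$ be the operad $n\mapsto\Phi_\C(n,1)$.
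Let $\mathbf{W}$, $\mathbf{F}$, $\mathbf{N}_c$ and $\mathbf{M}_R$ be the categories of finitely generated free monoids, free groups, free nilpotent groups of class $\leq c$ (where $c\geq1$), and free right modules over a ring $R$.
The next statement collects Theorems 3, 4, 5 and 7 of \cite{Kim}.

\begin{main}[see Propositions \ref{prop:modules} and \ref{prop:groups}] \label{main:3}
For each theory in the table below, $\Phi_\C$ is the PROP associated with the operad $\Op_\C$.
The functor $\Wo\to\Fo$ induces isomorphisms on $\Phi$ and on the bimodule $\kk\C/I$.
\begin{center}
\begin{tabular}{c|c|c}
\hline
$\C$ & $\Op_\C$ & $\Psi_\C$ \\
\hline
$\Wo$, $\Fo$ & the Lie operad $\Lie$ & the species $\Lin$ of linear orders \\
$\No$ & $\Lie_c$, i.e.\ $\Lie$ modulo arities $>c$ & $\Lin$ modulo Lie brackets of length $>c$ \\
$\mathbf{M}_R$ & $R_\kk=\kk\otimes_{\mathbb{Z}}R$ in arity $1$ & $S\mapsto R_\kk^{\otimes S}$ \\
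\hline
\end{tabular}
\end{center}
\end{main}

The last statement contains Theorem 6 of \cite{Kim} (take $\C=\No$) and Powell's equivalence (take $\C=\Fo$).

\begin{main}[see Section \ref{sec:char0}] \label{main:4}
Suppose that $\kk$ is a $\mathbb{Q}$-algebra and that $1$ is a monoid object of $\C$.
Then $\LL$ and $\RR$ are inverse equivalences between $\Phi_\C$-modules and analytic $\C$-modules.
\end{main}

\subsection{Position of this paper relative to earlier work}

In \cite{Kim}, the statements about degree are reached in several stages.
The bimodule $\kk\C/I$ is reconstructed from $\Psi_\C$ and computed for free groups (\S8).
Under (ZM*), the general bimodule is then exhibited as a quotient of one built from free monoids (\S10).
Finally, a degree bound for free groups is imported from earlier work, together with two theorems on the polynomiality ideal (\S11).
Our proof of Theorems \ref{main:1} and \ref{main:2} replaces all of this by three short lemmas, and quotes nothing beyond the Yoneda lemma.

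The sources of the ingredients are as follows.
\begin{itemize}
\item The definitions and formal arguments of Section \ref{sec:prop} are Kim's, written in the language of linear categories.
\item For components with target $1$, the congruence in Lemma \ref{lem:leibniz} occurs in \cite[\S8.3]{Kim}. It is proved there by tracking explicit permutations, and serves to establish what is here Proposition \ref{prop:structure}. Lemma \ref{lem:cross} is a form of a lemma in \cite[\S11.5]{Kim}, proved here without the polynomiality ideal. The contribution of this paper is to obtain these two facts in a few lines and to show that they suffice for the whole theorem.
\item The counting in Lemma \ref{lem:bound} is the classical reason why the diagonal of a multilinear functor is polynomial. For two variables on a pointed category, see Hartl and Vespa \cite[\S2.2]{HV}.
\item Sections \ref{sec:structure} and \ref{sec:examples} follow the plan of \cite{Kim}, including the use of the Magnus expansion and of Poincar\'e--Birkhoff--Witt bases. They are shortened by working in the square-free Magnus algebra of Milnor \cite{Mil}.
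\item Section \ref{sec:char0} combines a Morita argument, as in \cite{Pow}, with the first Eulerian idempotent \cite{Reu,AM}. A general statement in this direction is announced in \cite[\S12.2]{Kim}.
\end{itemize}

\subsection{Outline}

The paper has two parts.
Part \ref{part:main} is the complete proof of Theorems \ref{main:1} and \ref{main:2}: Section \ref{sec:prop} constructs the PROP and the adjunction, and Section \ref{sec:degree} treats polynomial degree.
Part \ref{part:app} contains the applications.
Section \ref{sec:structure} describes $\kk\C/I$ in terms of $\Psi_\C$, Section \ref{sec:examples} proves Theorem \ref{main:3}, and Section \ref{sec:char0} proves Theorem \ref{main:4}.

\section*{Notation}

\begin{itemize}
\item $\mathbf{n}=\{1,\dots,n\}$ for $n\in\mathbb{N}$, and $(-)^{\mathsf{o}}$ denotes an opposite category.
\item $\C$ is a Lawvere theory with a zero object. Thus its objects are the natural numbers, $n$ is the $n$-th cartesian power of $1$, and $0$ is initial as well as terminal. We usually drop the subscript $\C$.
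\item $(f_1,\dots,f_r)$ is the morphism into a product with components $f_i$.
\item $\kk\C(n,m)$ is the free $\kk$-module on $\C(n,m)$. Composition and $\times$ are extended bilinearly, so that $\kk\C$ is a $\kk$-linear PROP.
\item $*$ denotes any morphism that factors through $0$. It is a basis vector of $\kk\C(n,m)$, not the zero vector.
\item For $S\subset\mathbf{n}$, the idempotent $e_S\in\C(n,n)$ keeps the coordinates in $S$ and replaces the others by $*$. We put $\rho_S=e_{\mathbf{n}\setminus S}$ and $\rho_k=\rho_{\{k\}}$.
\end{itemize}

\part{The main theorems} \label{part:main}

\section{The PROP and the adjunction} \label{sec:prop}

In this section, we recall Kim's construction and check its formal properties.

\subsection{The primitivity ideal}

Let $\Delta^{(r)}\in\C(1,r)$ be the diagonal.
Let $\iota_i\in\C(1,r)$ have $i$-th component $\id_1$ and all other components $*$.
Put
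\[
\bD=\Delta^{(2)}-\iota_1-\iota_2\in\kk\C(1,2),\qquad
\bD^{n,k}=\id_{k-1}\times\bD\times\id_{n-k}\quad(k\in\mathbf{n}).
\]

\begin{Defn}
The \emph{primitivity ideal} $I$ is given by
\[
I(n,m)=\mathrm{span}_\kk\{\,g\bD^{n,k}\mid g\in\C(n+1,m),\ k\in\mathbf{n}\,\}.
\]
We write $\equiv$ for congruence modulo $I$, and $[u]$ for the class of $u$.
Since $I$ is a left ideal, a congruence may be composed on the left with any morphism, and $Q_n=\kk\C(n,-)/I(n,-)$ is a $\C$-module.
\end{Defn}

\begin{Lemma} \label{lem:ideal}
\begin{enumerate}
\item If $u\equiv0$ or $v\equiv0$, then $u\times v\equiv0$. Hence congruences may be multiplied under $\times$.
\item If $u\equiv0$ and $\sigma$ is a permutation of coordinates, then $u\sigma\equiv0$.
\item We have $\rho_k\equiv0$ in $\kk\C(n,n)$ for every $k\in\mathbf{n}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $v$ has source $n'$, then $(g\bD^{n,k})\times v=(g\times v)\bD^{n+n',k}$, and similarly with $v$ on the left. This gives (1).
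By naturality of the symmetry, $\bD^{n,k}\sigma=\sigma'\bD^{n,k'}$ for some permutation $\sigma'$ and some $k'$. This gives (2).
The composite of $\bD$ with $*\in\C(2,1)$ is $-*$. So $*\in I(1,1)$, and (3) follows from (1).
\end{proof}

\subsection{The PROP}

\begin{Defn}
An element $v\in M(n)$ of a $\C$-module $M$ is \emph{primitive} if $\bD^{n,k}v=0$ for all $k\in\mathbf{n}$, or equivalently if $I$ annihilates $v$.
The primitive elements form a submodule $\RR M(n)\subset M(n)$.
We put
\[
J(n,m)=\{\,u\in\kk\C(n,m)\mid Iu\subset I\,\},\qquad
\Phi(n,m)=J(n,m)/I(n,m)=\RR Q_n(m).
\]
\end{Defn}

The idealizer $J$ is a linear subcategory of $\kk\C$ which contains $I$ as a two-sided ideal.
So $\Phi$ is a linear category.
It is denoted by $\tilde\Phi_\C$ in \cite{Kim}, where the corresponding monad is called the eigenmonad of $I$.

\begin{prop} \label{prop:prop}
The formula $[u]\times[v]=[u\times v]$ makes $\Phi$ a $\kk$-linear PROP, naturally in $\C$.
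\end{prop}
\begin{proof}
Let $u\in J(n,m)$ and $v\in J(n',m')$.
Then $\bD^{m+m',k}(u\times v)$ equals $(\bD^{m,k}u)\times v$ or $u\times(\bD^{m',k-m}v)$, and so lies in $I$ by Lemma \ref{lem:ideal}(1).
Thus $J$ is closed under $\times$.
It contains the permutations by Lemma \ref{lem:ideal}(2), so it is a sub-PROP of $\kk\C$.
By Lemma \ref{lem:ideal}(1), this structure descends to $J/I$.
A morphism of Lawvere theories with zero objects preserves each $\bD^{n,k}$, hence also $I$ and $J$.
\end{proof}

\subsection{The adjunction}

A $\Phi$-module is a linear functor from $\Phi$ to $\kk$-modules.
The category $J$ preserves primitive elements and $I$ annihilates them, so $\RR M$ is a $\Phi$-module.
For a $\Phi$-module $N$, let $\LL N=(\kk\C/I)\otimes_\Phi N$.
Explicitly, this is the quotient of $\bigoplus_nQ_n\otimes N(n)$ by the relations
\[
[gu]\otimes w=[g]\otimes[u]w\qquad\big(u\in J(n,m),\ g\in\C(m,l),\ w\in N(n)\big).
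\]

\begin{prop} \label{prop:adj}
The functor $\LL$ is left adjoint to $\RR$.
\end{prop}
\begin{proof}
The Yoneda lemma gives $\mathrm{Hom}(Q_n,M)=\RR M(n)$.
A map $\bigoplus_nQ_n\otimes N(n)\to M$ is therefore the same as a family of linear maps $t_n:N(n)\to\RR M(n)$, and it sends $[g]\otimes w$ to $g\,t_n(w)$.
It respects the relations exactly when $u\,t_n(w)=t_m([u]w)$ for all $u$ and $w$, that is, when $t$ is a map of $\Phi$-modules.
\end{proof}

\section{Compatibility with polynomial degree} \label{sec:degree}

In this section, we complete the proofs of Theorems \ref{main:1} and \ref{main:2}.

\subsection{Recollection of cross-effects}

A decomposition $m=m_1+\dots+m_r$ cuts $\mathbf{m}$ into consecutive blocks $B_1,\dots,B_r$.
The idempotents $\rho_{B_i}$ commute, and we put
\begin{equation} \label{eq:pi}
\pi=(\id_m-\rho_{B_1})\cdots(\id_m-\rho_{B_r}).
\end{equation}
The \emph{cross-effect} $\cre_rM(m_1,\dots,m_r)$ is the joint kernel of the $\rho_{B_i}$ on $M(m)$, or equivalently the image of $\pi$.
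We abbreviate $M^{[r]}=\cre_rM(1,\dots,1)$, with $M^{[0]}=M(0)$.

The module $M$ has \emph{degree at most $d$} if $\cre_{d+1}M=0$.
This says that certain elements of $\kk\C$ act as zero.
It is therefore inherited by submodules, quotients, direct sums, and tensor products with a $\kk$-module.
Since $\rho_{B\cup B'}=\rho_B\rho_{B'}$, merging two blocks can only enlarge the joint kernel.
Hence $\deg M\leq d$ implies $\cre_rM=0$ for all $r>d$.

\subsection{A Leibniz rule}

\begin{Lemma} \label{lem:leibniz}
Let $r\geq1$, and let $f_i\in\C(n,m_i)$ for $i\in\mathbf{r}$. Then
\[
(f_1,\dots,f_r)\equiv\sum_{\phi:\mathbf{n}\to\mathbf{r}}\big(f_1e_{\phi^{-1}(1)},\dots,f_re_{\phi^{-1}(r)}\big).
\]
\end{Lemma}
\begin{proof}
For $r>1$, composing $\Delta^{(2)}\equiv\iota_1+\iota_2$ with $\Delta^{(r-1)}\times\id_1$ gives $\Delta^{(r)}\equiv(\id_{r-1},*)\Delta^{(r-1)}+\iota_r$.
By induction, $\Delta^{(r)}\equiv\iota_1+\dots+\iota_r$.
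Multiplying $n$ copies of this congruence, as Lemma \ref{lem:ideal}(1) allows, we get
\[
(\Delta^{(r)})^{\times n}\equiv\sum_{\phi:\mathbf{n}\to\mathbf{r}}\iota_{\phi(1)}\times\dots\times\iota_{\phi(n)} .
\]
Let $p_i\in\C(r,1)$ be the $i$-th projection.
Composition with $p_i^{\times n}$ turns the left side into $\id_n$, and the term indexed by $\phi$ into $e_{\phi^{-1}(i)}$.
So composition with $(f_1p_1^{\times n},\dots,f_rp_r^{\times n})$ gives the statement.
\end{proof}

\begin{Lemma} \label{lem:bound}
The $\C$-module $Q_n$ has degree at most $n$.
\end{Lemma}
\begin{proof}
Take $r=n+1$ in (\ref{eq:pi}), and write a morphism $f\in\C(n,m)$ in blocks as $(f_1,\dots,f_r)$.
Every map $\phi:\mathbf{n}\to\mathbf{r}$ misses some $i$.
The corresponding term in Lemma \ref{lem:leibniz} then has $i$-th block $f_ie_\emptyset=*$.
This term is fixed by $\rho_{B_i}$, so it is annihilated by $\pi$.
Hence $\pi f\equiv0$.
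\end{proof}

\subsection{Polynomial modules and truncated modules}

\begin{Lemma} \label{lem:cross}
For every $\C$-module $M$ and every $r\in\mathbb{N}$, we have $\RR M(r)\subset M^{[r]}$.
Equality holds if $M^{[r+1]}=0$.
\end{Lemma}
\begin{proof}
The inclusion holds because each $\rho_k$ lies in $I$, by Lemma \ref{lem:ideal}(3).
Next, the three elements $(*\times\id_1)\bD$, $(\id_1\times*)\bD$ and $\bD\circ*$ of $\kk\C(1,2)$ all equal $-*$.
Consequently $\rho_j\bD^{r,k}=\bD^{r,k}\rho_{j'}$, where $j'=j$ for $j\leq k$ and $j'=j-1$ for $j>k$.
So each $\bD^{r,k}$ maps $M^{[r]}$ into $M^{[r+1]}$, which proves the second assertion.
\end{proof}

\begin{theorem} \label{thm:degree}
Let $d\in\mathbb{N}$.
\begin{enumerate}
\item If $\deg M\leq d$, then $\RR M$ is $d$-truncated and $\RR M(d)=M^{[d]}$.
\item If $N$ is $d$-truncated, then $\deg\LL N\leq d$.
\item If $n<m$, then $\Phi(n,m)=0$.
\end{enumerate}
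\end{theorem}
\begin{proof}
In (1), we have $M^{[r]}=0$ for all $r>d$, so Lemma \ref{lem:cross} gives both claims.
In (2), the module $\LL N$ is a quotient of $\bigoplus_{n\leq d}Q_n\otimes N(n)$, which has degree at most $d$ by Lemma \ref{lem:bound}.
For (3), apply (1) to $M=Q_n$ and $d=n$, and recall that $\Phi(n,m)=\RR Q_n(m)$.
\end{proof}

Together with Propositions \ref{prop:prop} and \ref{prop:adj}, this proves Theorems \ref{main:1} and \ref{main:2}.

\part{Further applications} \label{part:app}

In this part, we recover the remaining theorems of the introduction of \cite{Kim}.
Nothing below is needed for Part \ref{part:main}.

\section{The structure of the quotient $\kk\C/I$} \label{sec:structure}

In this section, we express $Q_n(m)$ through the species $\Psi$, and give a criterion for $\Phi$ to come from the operad $\Op$.

For a finite set $S$ of positive integers, let $\Psi(S)=Q_{|S|}(1)$ and $\Op(S)=\Phi(|S|,1)\subset\Psi(S)$, with the variables labelled by $S$ in increasing order.
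For $S\subset\mathbf{n}$, let $P_S\in\C(n,|S|)$ be the projection, and let $E_S\in\C(|S|,n)$ insert $*$ in the coordinates outside $S$.
Then $P_SE_S=\id$ and $E_SP_S=e_S$.
We write $g|_S=gE_S$.

For a map $\phi:\mathbf{n}\to\mathbf{m}$, put $S_i=\phi^{-1}(i)$, and let $\sigma_\phi$ be the permutation $(P_{S_1},\dots,P_{S_m})$.
By parts (1) and (2) of Lemma \ref{lem:ideal}, there is a well-defined map, natural in $\C$,
\[
\alpha:\bigoplus_{\phi:\mathbf{n}\to\mathbf{m}}\ \bigotimes_{i=1}^m\Psi(S_i)\longrightarrow Q_n(m),\qquad
\bigotimes_i[g_i]\longmapsto[(g_1\times\dots\times g_m)\sigma_\phi].
\]

\begin{prop} \label{prop:structure}
The map $\alpha$ is an isomorphism.
\end{prop}
\begin{proof}
If $m=0$, both sides are $\kk$ for $n=0$, and both vanish for $n>0$ since $*=*\rho_1\equiv0$.
Let $m\geq1$.
For each $\phi$, define a linear map $\delta_\phi$ on $\kk\C(n,m)$ by $\delta_\phi(f_1,\dots,f_m)=\bigotimes_i[f_iE_{S_i}]$.

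We check that $\delta_\phi$ annihilates $(g_1,\dots,g_m)\bD^{n,k}$.
For $i\neq\phi(k)$, the $k$-th coordinate of $E_{S_i}$ is $*$, so the three terms of $\bD^{n,k}$ have the same composite with $E_{S_i}$.
The image is therefore a pure tensor, whose factor at $i=\phi(k)$ is $[g_i\bD^{n,k}E_{S_i}]$.
This factor vanishes by Lemma \ref{lem:ideal}(1), because $\bD^{n,k}E_{S_i}$ has the form $a\times\bD\times b$.

So $\delta=(\delta_\phi)_\phi$ is defined on $Q_n(m)$, and $\alpha\delta=\id$ by Lemma \ref{lem:leibniz}.
Conversely, on the summand indexed by $\phi$, we have
\[
\delta_\psi\,\alpha\Big(\bigotimes_i[g_i]\Big)=\bigotimes_i\big[g_iP_{\phi^{-1}(i)}E_{\psi^{-1}(i)}\big].
\]
For $\psi=\phi$, this is $\bigotimes_i[g_i]$.
Otherwise, choose $k$ with $i=\psi(k)\neq\phi(k)$.
The $i$-th factor does not involve the variable $k$, so it vanishes by Lemma \ref{lem:ideal}(3).
Thus $\delta\alpha=\id$.
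\end{proof}

Taking $m=2$, we see that the action of $\bD$ is a map $\Psi(S)\to\bigoplus_{S=A\sqcup B}\Psi(A)\otimes\Psi(B)$ with kernel $\Op(S)$.
The formula for $\delta$ shows that
\begin{equation} \label{eq:coprod}
\bD[g]=\sum_{S=A\sqcup B}[g|_A]\otimes[g|_B]\;-\;[g]\otimes1\;-\;1\otimes[g],
\end{equation}
where $1=[*]$ spans $\Psi(\emptyset)=\kk$.

The formula defining $\alpha$ also defines the canonical morphism
\[
\mathcal{E}:\bigoplus_{\phi:\mathbf{n}\to\mathbf{m}}\ \bigotimes_{i=1}^m\Op(S_i)\longrightarrow\Phi(n,m)
\]
from the PROP associated with $\Op$ to $\Phi$.

\begin{Corollary} \label{cor:operadic}
Suppose that each $\kk$-module $\Psi(S)$ decomposes as $\Op(S)\oplus D(S)$, with $\bD$ split injective on $D(S)$.
Then $\mathcal{E}$ is an isomorphism.
In particular, this holds if $\kk$ is a field.
\end{Corollary}
\begin{proof}
Under $\alpha$, the element $\bD^{m,k}$ acts on the summand $\bigotimes_i\Psi(S_i)$ by applying $\bD$ to the $k$-th factor.
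Different summands are sent to disjoint sets of summands, since $\phi$ is recovered by merging the $k$-th and $(k+1)$-th fibres.
Expand the tensor product using $\Psi=\Op\oplus D$.
Tensoring preserves split injections, so the kernel of $\bD^{m,k}$ is the sum of the terms whose $k$-th factor is $\Op(S_k)$.
The intersection of these kernels over all $k$ is $\bigotimes_i\Op(S_i)$.
\end{proof}

\section{Examples} \label{sec:examples}

In this section, we prove Theorem \ref{main:3}.

\subsection{Free $R$-modules}

\begin{prop} \label{prop:modules}
For $\C=\mathbf{M}_R$, we have $\Psi(S)\cong R_\kk^{\otimes S}$, the operad $\Op$ is the algebra $R_\kk$ placed in arity $1$, and $\mathcal{E}$ is an isomorphism.
\end{prop}
\begin{proof}
The set $\C(n,1)$ consists of the rows $(r_1,\dots,r_n)$ over $R$.
The generators of $I(n,1)$ are the elements
\[
(\dots,r+r',\dots)-(\dots,r,\dots)-(\dots,r',\dots),
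\]
so $\Psi(S)\cong R_\kk^{\otimes S}$ by the definition of the tensor product.
By (\ref{eq:coprod}), the map $\bD$ is zero when $|S|=1$, and it is $1\mapsto-1\otimes1$ when $S=\emptyset$.
When $|S|\geq2$, each of its components with $A,B\neq\emptyset$ is the canonical isomorphism.
So $\bD$ is split injective for $|S|\neq1$, and Corollary \ref{cor:operadic} applies.
Composition in arity $1$ is induced by the product of $R$.
\end{proof}

\subsection{Free monoids, free groups and free nilpotent groups}

Let $\C$ be $\Wo$, $\Fo$ or $\No$, and put $c=\infty$ in the first two cases.
Then $\C(n,1)$ is the corresponding free object on $x_1,\dots,x_n$, and composition is substitution.

Let $\mathfrak{g}$ be the free Lie algebra over $\kk$ on $\theta_1,\theta_2,\dots$, modulo the brackets of length $>c$.
Its enveloping algebra $U$ is the free associative algebra on the $\theta_i$, modulo the ideal generated by the left-normed brackets $[\theta_{i_0},\dots,\theta_{i_c}]$.
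For $c=\infty$, there are no relations.
Let $\mathfrak{g}(S)$ and $U(S)$ be the components of degree $1$ in $\theta_i$ for $i\in S$ and of degree $0$ in the other generators.
Thus $\mathfrak{g}(S)=\Lie_c(S)$, and $U(S)$ is the quotient of $\Lin(S)$ that appears in Theorem \ref{main:3}.

We use three classical facts.
\begin{enumerate}
\item[(a)] In a free group, the term $\gamma_{c+1}$ of the lower central series is the normal closure of the left-normed commutators of length $c+1$ in the generators \cite[Ch.~5]{MKS}.
\item[(b)] A free Lie algebra over $\kk$ has a $\kk$-basis consisting of iterated brackets of generators, for example a Hall basis \cite[Ch.~II, \S2]{Bou}.
\item[(c)] If a Lie algebra over $\kk$ has a totally ordered basis, then the monomials $h_1\cdots h_r$ with $h_1\leq\dots\leq h_r$ in that basis form a basis of its enveloping algebra \cite[Ch.~I, \S2.7]{Bou}.
\end{enumerate}

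\begin{Lemma} \label{lem:magnus}
The assignment $\theta_{i_1}\cdots\theta_{i_n}\mapsto[x_{i_1}\cdots x_{i_n}]$, where $\{i_1,\dots,i_n\}=\mathbf{n}$, defines an isomorphism $U(\mathbf{n})\cong\Psi(\mathbf{n})$.
\end{Lemma}
\begin{proof}
Suppose first that $c=\infty$.
The generators of $I(n,1)$ have the following description.
Take a word $w$, not necessarily reduced, and colour each occurrence of $x_k^{\pm1}$ red or blue.
Then $w\equiv w'+w''$, where $w'$ omits the blue occurrences and $w''$ omits the red ones.

A word in which some letter occurs more than once is thus congruent to a sum of two shorter words.
A word that misses a letter is congruent to $0$, by Lemma \ref{lem:ideal}(3).
If $u$ and $v$ do not contain $x_k^{\pm1}$, then $ux_kv+ux_k^{-1}v\equiv uv\equiv0$.
Hence the classes $[x_{i_1}\cdots x_{i_n}]$ of the statement span $\Psi(\mathbf{n})$.

Let $A$ be the free associative algebra on $\theta_1,\dots,\theta_n$, modulo the monomials with a repeated letter.
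The formula $\chi(x_i^{\pm1})=1\pm\theta_i$ defines a surjective algebra map $\chi:\kk\C(n,1)\to A$.
Let $T(w)\in\Lin(\mathbf{n})$ be the component of $\chi(w)$ of degree $1$ in every $\theta_i$.
It is a signed sum over the ways of choosing one occurrence of each letter in $w$.
The chosen occurrence of $x_k^{\pm1}$ is either red or blue, so $T(w)=T(w')+T(w'')$.
Thus $T$ is defined on $\Psi(\mathbf{n})$, and it sends $[x_{i_1}\cdots x_{i_n}]$ to $\theta_{i_1}\cdots\theta_{i_n}$.
This settles the case $c=\infty$.

Now let $c<\infty$.
The functor $\Fo\to\No$ is full, so it maps $I$ onto $I$.
Therefore $\Psi_{\No}(\mathbf{n})\cong\Lin(\mathbf{n})/T(\mathfrak{b})$, where $\mathfrak{b}$ is the kernel of $\kk\Fo(n,1)\to\kk\No(n,1)$.
By (a), the two-sided ideal $\mathfrak{b}$ is generated by the elements $z-1$, where $z$ is the left-normed commutator of some $x_{i_0},\dots,x_{i_c}$.
If $a,b\in A$ are multihomogeneous of nonzero degrees, then $aAa=bAb=0$, and so
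\[
(1+a)^{-1}(1+b)^{-1}(1+a)(1+b)=(1-a)(1-b)(1+a)(1+b)=1+[a,b].
\]
By induction, $\chi(z-1)=[\theta_{i_0},\dots,\theta_{i_c}]$.
As $\chi$ is surjective, $\chi(\mathfrak{b})$ is the ideal of $A$ generated by these brackets.
Its multilinear component $T(\mathfrak{b})$ is the kernel of $\Lin(\mathbf{n})\to U(\mathbf{n})$.
\end{proof}

\begin{prop} \label{prop:groups}
For $\C\in\{\Wo,\Fo,\No\}$, there is an isomorphism of operads $\Op\cong\Lie_c$, where $\Lie_\infty=\Lie$, and $\mathcal{E}$ is an isomorphism.
The functor $\Wo\to\Fo$ induces isomorphisms on $\kk\C/I$ and on $\Phi$.
\end{prop}
\begin{proof}
For a word $g$, the restriction $g|_A$ is the subword on the letters indexed by $A$.
So Lemma \ref{lem:magnus} identifies (\ref{eq:coprod}) with the reduced coproduct of $U$, for which $\mathfrak{g}$ is primitive.

By (b), we can choose a totally ordered multihomogeneous basis of $\mathfrak{g}$.
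By (c), the module $U(S)$ has a basis of monomials $h_1\cdots h_r$ with $h_1<\dots<h_r$, where the sets of letters of the $h_j$ partition $S$.
Those with $r=1$ span $\mathfrak{g}(S)$, on which $\bD$ vanishes.
For $r=0$, we have $\bD(1)=-1\otimes1$.
For $r\geq2$, we have
\[
\bD(h_1\cdots h_r)=\sum_{\mathbf{r}=X\sqcup Y,\ X,Y\neq\emptyset}\ \prod_{j\in X}h_j\otimes\prod_{j\in Y}h_j ,
\]
where the products are taken in increasing order.
This is a nonempty sum of distinct basis vectors, none of which arises from any other monomial.
Hence $\bD$ is split injective on the span of the monomials with $r\neq1$.
It follows that $\Op(S)=\mathfrak{g}(S)$ and that Corollary \ref{cor:operadic} applies.

The maps $\Lin(\mathbf{n})\to\kk\C(n,1)$ given by $\theta_{i_1}\cdots\theta_{i_n}\mapsto x_{i_1}\cdots x_{i_n}$ respect substitution of words.
They therefore restrict to an operad map $\Lie\to J(-,1)$.
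This induces the identification $\Lie_c\cong\Op$ found above, which is thus an isomorphism of operads.

Finally, $\Wo\to\Fo$ induces an isomorphism on $\Psi$ by Lemma \ref{lem:magnus}.
It does so on each $Q_n$ by Proposition \ref{prop:structure}, and hence on $\Phi(n,m)=\RR Q_n(m)$.
\end{proof}

\section{The case of characteristic zero} \label{sec:char0}

In this section, we prove Theorem \ref{main:4}.
We assume that $\kk$ is a $\mathbb{Q}$-algebra and that $1$ is a monoid object of $\C$.
A $\C$-module is \emph{analytic} if each of its elements lies in a submodule of finite degree.
Analytic modules are closed under submodules, quotients and direct sums.
By Lemma \ref{lem:bound}, every $\LL N$ is analytic.

\begin{Lemma} \label{lem:log}
For each $d\geq1$, there is $\lambda\in\kk\C(1,1)$ such that $\lambda\equiv\id_1$ and $\lambda^{\times n}M(n)\subset\RR M(n)$ whenever $\deg M\leq d$.
\end{Lemma}
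\begin{proof}
The set $\C(1,m)$ is a monoid under the componentwise product $\star$, with unit $*$.
Let $\mathfrak{a}_m\subset\kk\C(1,m)$ be its augmentation ideal.
The power $\mathfrak{a}_m^{d+1}$ is spanned by the elements
\[
(g_0-*)\star\dots\star(g_d-*)=\mu\,\pi\,(g_0,\dots,g_d),
\]
where $\pi$ is the idempotent (\ref{eq:pi}) for $d+1$ blocks of size $m$, and $\mu$ multiplies the blocks together.
The image of $\id_a\times\pi\times\id_b$ on $M$ lies in $\cre_{d+1}M(a+m,m,\dots,m,m+b)$.
Therefore
\begin{equation} \label{eq:aug}
\id_a\times\mathfrak{a}_m^{d+1}\times\id_b\quad\text{acts as zero on every module of degree at most $d$.}
\end{equation}

Consider the truncated logarithm $\ell(g)=\sum_{r=1}^d\frac{(-1)^{r-1}}{r}(g-*)^{\star r}$, and put $\lambda=\ell(\id_1)$.
Applying (\ref{eq:aug}) with $d=1$ to $Q_1$ shows that $\mathfrak{a}_1^2\subset I$.
Hence $\lambda\equiv\id_1-*\equiv\id_1$.

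Composition with $\Delta^{(2)}$, $\iota_1$ or $\iota_2$ is a monoid map $\C(1,1)\to\C(1,2)$.
Moreover, $\Delta^{(2)}=\iota_1\star\iota_2=\iota_2\star\iota_1$.
The functional equation of the logarithm in two commuting variables gives
\[
\bD\lambda=\ell(\iota_1\star\iota_2)-\ell(\iota_1)-\ell(\iota_2)\in\mathfrak{a}_2^{d+1}.
\]
Since $\bD^{n,k}\lambda^{\times n}$ factors through $\id_{k-1}\times\bD\lambda\times\id_{n-k}$, it acts as zero on $M$ by (\ref{eq:aug}).
\end{proof}

\begin{Lemma} \label{lem:exact}
The functor $\RR$ is exact on analytic modules, and $\RR M\neq0$ for every nonzero analytic module $M$.
\end{Lemma}
\begin{proof}
As a right adjoint, $\RR$ is left exact.
Let $M\to M'$ be a surjection of analytic modules, and let $v'\in\RR M'(n)$.
Lift $v'$ to an element $v$ of a submodule of $M$ of degree at most $d$, for some $d\geq1$, and take $\lambda$ as in Lemma \ref{lem:log}.
Then $\lambda^{\times n}v$ is primitive.
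Its image is $\lambda^{\times n}v'=v'$, because $\lambda^{\times n}\equiv\id_n$.
This proves exactness.

For the second claim, we may replace $M$ by a nonzero submodule of finite degree.
Let $n$ be the least integer with $M(n)\neq0$.
Each $\rho_k\in\C(n,n)$ factors through $n-1$, so $M^{[n]}=M(n)\neq0$.
Since $M$ has finite degree, there is a largest $r$ with $M^{[r]}\neq0$.
By Lemma \ref{lem:cross}, $\RR M(r)=M^{[r]}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:4}]
The functor $\RR$ commutes with direct sums.
With Lemma \ref{lem:exact}, this shows that $\RR\LL$ preserves direct sums and cokernels.
The unit $N\to\RR\LL N$ is an isomorphism for $N=\Phi(n,-)$, since then $\LL N=Q_n$ and $\RR Q_n=\Phi(n,-)$.
Every $\Phi$-module is the cokernel of a map between direct sums of such modules, so the unit is always an isomorphism.

Let $M$ be analytic.
By the triangle identity, $\RR$ sends the counit $\LL\RR M\to M$ to an isomorphism.
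The kernel and cokernel of the counit are analytic, and by exactness they are annihilated by $\RR$.
They vanish by Lemma \ref{lem:exact}.
\end{proof}

\begin{thebibliography}{MKS66}

\bibitem[AM12]{AM}
M.~Aguiar and S.~Mahajan,
\emph{Hopf monoids in the category of species},
arXiv:1210.3120.

\bibitem[Bou89]{Bou}
N.~Bourbaki,
\emph{Lie groups and Lie algebras, Chapters 1--3},
Springer, 1989.

\bibitem[EM54]{EML}
S.~Eilenberg and S.~Mac Lane,
\emph{On the groups $H(\Pi,n)$, II: Methods of computation},
Ann.\ of Math.\ \textbf{60} (1954), 49--139.

\bibitem[HV11]{HV}
M.~Hartl and C.~Vespa,
\emph{Quadratic functors on pointed categories},
Adv.\ Math.\ \textbf{226} (2011), 3927--4010; arXiv:0810.4502.

\bibitem[Kim24]{Kim}
M.~Kim,
\emph{PROPs associated to Lawvere theories and their relation to polynomial functors},
arXiv:2410.18877.

\bibitem[Mac80]{Mac}
I.~G.~Macdonald,
\emph{Polynomial functors and wreath products},
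J.\ Pure Appl.\ Algebra \textbf{18} (1980), 173--204.

\bibitem[MKS66]{MKS}
W.~Magnus, A.~Karrass and D.~Solitar,
\emph{Combinatorial group theory},
Interscience, 1966.

\bibitem[Mil54]{Mil}
J.~Milnor,
\emph{Link groups},
Ann.\ of Math.\ \textbf{59} (1954), 177--195.

\bibitem[Pir88]{Pir}
T.~Pirashvili,
\emph{Polynomial functors},
Trudy Tbiliss.\ Mat.\ Inst.\ Razmadze \textbf{91} (1988), 55--66.

\bibitem[Pow21]{Pow}
G.~Powell,
\emph{On analytic contravariant functors on free groups},
arXiv:2110.01934.

\bibitem[Reu93]{Reu}
C.~Reutenauer,
\emph{Free Lie algebras},
Oxford University Press, 1993.

\end{thebibliography}

\end{document}
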